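\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\ov}{\overline}
\newcommand{\dO}{{\partial\Omega}}

\title{On Galdi's Theorem of Self-Propulsion\\
by Time-Periodic Boundary Data: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body translates in an unbounded Navier--Stokes liquid under the action
of a time-periodic boundary velocity of small magnitude $\delta$ and zero
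average. Galdi proved that there is a unique strong periodic motion, and that the
mean velocity of the body is $\delta^2\mathbb A^{-1}G+O(\delta^{11/4})$, with an
explicit thrust $G$. We give a short proof of this theorem, including existence,
uniqueness and the $L^q$ estimates. It consists of one linear estimate, which is
reduced to the heat equation in $\R^3$, one contraction in the Dirichlet norm,
and one choice of test function. The same argument improves the remainder to
$O(\delta^3)$.
\end{abstract}

\section*{Introduction}

Let a rigid body $\mathscr B$ translate with velocity $\gamma(t)$ in a viscous
liquid occupying its exterior $\Omega$, and let the motion be driven only by a
$T$-periodic velocity $v_*=\delta V_*$ prescribed on $\dO$. In the frame of the
body, one seeks $T$-periodic solutions of
\begin{equation}\label{NS}
\begin{gathered}
\partial_tv+(v-\gamma)\cdot\nabla v=\nu\Delta v-\nabla p,\qquad \Div v=0
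 \quad\text{in }\Omega\times\R,\\
v=v_*+\gamma\quad\text{on }\dO\times\R,\\
M\dot\gamma+\int_\dO\big[n\cdot\mathbb T(v,p)-(v_*\cdot n)(v_*+\gamma)\big]=0 .
\end{gathered}
\end{equation}
Here $\nu,M>0$, $n$ is the outer normal to $\Omega$, and
$\mathbb T(v,p)=2\nu\mathbb D(v)-p\,\mathbb I$, with $\mathbb D$ the symmetric
gradient. A bar denotes the average over a period. The body \emph{self-propels}
if $\xi:=\ov\gamma\neq0$.

After his study of the steady case \cite{G99}, Galdi \cite{G} found conditions on
$V_*$ under which this happens. If $\ov{V_*}\not\equiv0$, the term of order
$\delta$ in $\xi$ is given by a steady Stokes problem. His main result
\cite[Theorems 6.1, 7.1 and 8.1]{G} concerns the case $\ov{V_*}\equiv0$, where
propulsion is a nonlinear effect. It states that, for small $\delta$, problem
\eqref{NS} has a unique strong solution which differs by $O(\delta^2)$, in
suitable $L^2$ and $L^q$ norms, from the solution $\delta(V_0,\chi_0)$ of the
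linearized problem. Moreover, if the thrust $G$ is not zero, then $\xi\ne0$ and
\begin{equation}\label{old}
\xi=\delta^2\mathbb A^{-1}G+O(\delta^{11/4}),\qquad
G_i:=\int_\Omega\ov{(V_0-\chi_0)\cdot\nabla h^{(i)}\cdot V_0}.
\end{equation}
Here $h^{(i)}$ is the Stokes flow due to a translation of $\mathscr B$ with
velocity $e_i$, and $\mathbb A$ is the resistance matrix.

The proof in \cite[Sections 4--8]{G} splits \eqref{NS} into an averaged and an
oscillatory system. The first requires an $L^q$ theory for a nonlinear exterior
Oseen problem. The second requires resolvent estimates and time-periodic maximal
$L^q$ regularity in $\Omega$. The two are coupled by an iteration with two
summability exponents. Then $\xi\neq0$ is obtained by contradiction, and
\eqref{old} by comparing $h^{(i)}$ with an Oseen flow depending on $\xi$. We know
of no other proof. Later work treats related problems: Galdi, Muha and
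Rado\v sevi\'c \cite{GMR} obtain a second-order formula with remainder
$o(\delta^2)$ for deformable bodies, by invading domains, Schauder's theorem and
a scaling limit, and Ne\v casov\'a, Roy and Silvestre \cite{NRS} consider steady
motions with nonzero flux.

Our objective is to prove the whole theorem \emph{without splitting the
equations} and without any $L^q$ theory of exterior flows. The argument has three
steps.
\begin{enumerate}
\item We solve one linear problem, with a given drift $b(t)$, by two energy
estimates. We then cut off the solution near the body and \emph{put back the
momentum that was removed}. The resulting error has zero integral at each
instant, so it is a divergence, and the heat equation in $\R^3$ gives all the
needed summability. In particular, the kinetic energy is finite.
\item With $\gamma(t)\cdot\nabla v$ kept in the linear operator, the only source
term is $v\otimes v$. The contraction estimate is then the energy identity.
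\item Since the kinetic energy is finite, $h^{(i)}$ is an admissible test
function whether or not $\xi=0$. This gives the exact formula
$(\mathbb A\xi)_i=\int_\Omega\ov{(v-\gamma)\cdot\nabla h^{(i)}\cdot v}$, and hence
\eqref{old} with remainder $O(\delta^3)$.
\end{enumerate}

Several ingredients come from earlier work. The link between zero net force and
better summability is central to \cite{G}, which follows Kozono and Sohr
\cite{KS}. Finite kinetic energy is used in the uniqueness argument of
\cite[Lemma 4.1]{G} and, for steady self-propulsion, in \cite{HST}. Treating a
periodic drift by a cut-off, a change of frame and a long-time limit is the method
by which Galdi \cite{G20} obtains pointwise bounds when the motion of the body is
prescribed. Contraction in a weak norm on a ball of a strong norm is a classical
device \cite{K}. Testing with $h^{(i)}$ is Lorentz reciprocity, as in
\cite{SS,G99,GMR}; it is used in \cite[Section 7]{G} under the hypothesis $\xi=0$.
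Our contribution is Lemma \ref{lin}, with its momentum-preserving cut-off, and the
reduction of the whole theorem to it.

The paper is organized as follows. Section 1 lists the classical facts we use and
derives an estimate in $\R^3$. Sections 2, 3 and 4 carry out the three steps; the
main result consists of Theorems \ref{exist} and \ref{speed}. Section 5 comments
on data with nonzero average. No result of \cite{G} is used in Sections 1--4.

\section{Notation and Preliminary Results}

The domain $\Omega=\R^3\setminus\ov{\Omega_0}$ is of class $C^2$, where
$\Omega_0$ is a bounded domain with $0\in\Omega_0$ and
$\ov{\Omega_0}\subset B_R$. We write $\|\cdot\|_r$ and $\|\cdot\|_{m,r}$ for the
norms of $L^r$ and $W^{m,r}$, and $(\cdot,\cdot)$ for the scalar product of
$L^2(\Omega)$. Our conventions are $(a\otimes b)_{jk}=a_jb_k$,
$(\nabla a)_{jk}=\partial_ja_k$ and $(\Div S)_k=\partial_jS_{jk}$. Members of
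$L^2(E)$ and $W^{1,2}(E)$ are $T$-periodic functions with values in $E$, normed
over one period. Throughout, $q\in(1,\frac65]$. Constants $c$ may depend on
$\Omega,T,\nu,M,q$ and, from Section 3 on, on $V_*$, but never on $\delta$.

Set
\[
\cV:=W^{1,2}(W^{\frac32,2}(\dO)),\qquad Y_q:=L^2(W^{1,q}\cap W^{1,2}),
\]
and let $X$ be the Hilbert space of $T$-periodic pairs $(v,\gamma)$ with
\[
v\in W^{1,2}(L^2(\Omega))\cap L^2(W^{2,2}(\Omega)),\qquad \Div v=0,\qquad
\gamma\in W^{1,2}(0,T).
\]
The standard embedding in time, and the inequality
$\|v\otimes v\|_{1,r}\le c\|v\|_{2,2}\|v\|_{1,2}$ for $1\le r\le2$, give
\begin{equation}\label{emb}
\sup_t\big(\|v\|_{1,2}+|\gamma|\big)\le c\|(v,\gamma)\|_X,\qquad
\|v\otimes v\|_{Y_q}\le c\|(v,\gamma)\|_X^2 .
\end{equation}

Let $\cH$ be the space of solenoidal $\varphi\in L^6(\R^3)$ with
$\nabla\varphi\in L^2$ that equal a constant $\xi_\varphi$ in $\Omega_0$. A field
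on $\Omega$ with constant trace is always extended to $\Omega_0$ by that constant.
By Sobolev's inequality,
\begin{equation}\label{sob}
\|\varphi\|_6+|\xi_\varphi|\le c\|\nabla\varphi\|_2,\qquad\varphi\in\cH .
\end{equation}
Let $\cC$ consist of those $\varphi\in\cH\cap C_0^\infty(\R^3)$ that are constant
near $\ov{\Omega_0}$. Finally, put $\sigma:=\nabla(4\pi|x|)^{-1}$. This field is
solenoidal in $\Omega$, belongs to $W^{2,2}(\Omega)$, and has
$\int_\dO\sigma\cdot n=1$.

Besides the boundedness of the Riesz transforms, we use four textbook facts.
\begin{itemize}
\item[(A)] $\cC$ is dense in $\cH$ for the norm $\|\nabla\cdot\|_2$, and in
$\cH\cap L^2$ for the norm $\|\cdot\|_{1,2}$. (Subtract a member of $\cC$ to make
$\xi_\varphi=0$, and apply \cite[Sections III.4 and III.5]{Gb}.)
\item[(B)] There is a bounded linear operator extending fields in
$W^{\frac32,2}(\dO)$ to solenoidal fields in $W^{2,2}(\Omega)$. (Remove the flux
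with a multiple of $\sigma$, solve the Stokes problem in $\Omega\cap B_R$, and cut
off with Bogovskii's correction \cite[Theorems IV.6.1 and III.3.3]{Gb}.)
\item[(C)] If $z\in\cH$, $f\in L^2(\Omega)$, and
$\nu(\nabla z,\nabla\varphi)=(f,\varphi)$ for all $\varphi\in\cC$ with
$\xi_\varphi=0$, then $\|\nabla^2z\|_{L^2(\Omega)}\le c(\|f\|_2+\|\nabla z\|_2)$
\cite[Theorems IV.5.1 and V.5.3, Lemma V.4.3]{Gb}.
\item[(D)] The operator $f\mapsto\int_0^t\Delta e^{\nu(t-s)\Delta}f(s)\,ds$ is
bounded on $L^2(0,\tau;L^q(\R^3))$, uniformly in $\tau>0$ \cite[Theorem 7.3]{LR}.
\end{itemize}
An integration by parts for $\varphi\in\cC$, followed by (A), shows that
\begin{equation}\label{korn}
2(\mathbb D(a),\nabla\varphi)=(\nabla a,\nabla\varphi)
\qquad\text{if }\nabla a\in L^2(\Omega),\ \varphi\in\cH .
\end{equation}

For $f\in L^2(\R^3)$ vanishing outside $B_R$, put
$\cN f:=\nabla\Delta^{-1}f=-\sigma*f$, so that $\Div\cN f=f$. We apply $\cN$ to
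vectors componentwise. With norms over $\R^3$,
\begin{equation}\label{N}
\|\cN f\|_{1,2}+\|\nabla\cN f\|_q+\Big\|\cN f+\sigma\int f\Big\|_q\le c\|f\|_2 .
\end{equation}
Indeed, Riesz transforms bound $\nabla\cN f$ in $L^q\cap L^2$, and hence $\cN f$
in $L^6$. Moreover, $\sigma\in L^q(B_{2R})$, and the mean value theorem gives
$|\cN f+\sigma\int f|\le c|x|^{-3}\|f\|_2$ for $|x|\ge2R$.

We shall need a periodic form of (D). Let $\mathbb P$ be the Helmholtz projection
in $\R^3$.

\begin{lemma}\label{heat}
Let $b=b(t)$ be continuous and $T$-periodic. Suppose that, on $\R^3$, we have
$H\in Y_q$, $\partial_tU\in L^2(L^2)$, $\nabla U\in L^2(W^{1,2})$ and
\begin{equation}\label{U}
\partial_tU-b\cdot\nabla U-\nu\Delta U=\mathbb P\Div H .
\end{equation}
Then $\|\nabla U\|_{L^2(W^{1,q})}\le c\|H\|_{L^2(W^{1,q})}$, with $c$ independent
of $b$.
\end{lemma}

\begin{proof}
Put $W:=\nabla U\in C(\R;L^2)$, and write
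$\widetilde f(x,t):=f(x-\int_0^tb,\,t)$. Then
$(\partial_t-\nu\Delta)\widetilde W=\Delta\mathcal R\widetilde H$, where
$\mathcal R:=\nabla\Delta^{-1}\mathbb P\Div$ is built from Riesz transforms. Thus
\[
\widetilde W(t)=W_0(t)+\int_0^t\Delta e^{\nu(t-s)\Delta}\mathcal R\widetilde H(s)\,ds,
\qquad W_0(t):=e^{\nu t\Delta}W(0).
\]
We estimate the integral and its gradient by (D) with $\tau=kT$, $k\in\mathbb N$.
On any ball of radius $L$, the $W^{1,q}$ norm of $W_0$ is at most
$c_L\|\nabla W_0\|_2$, and $2\nu\int_0^\infty\|\nabla W_0\|_2^2\le\|W(0)\|_2^2$.
Undoing the translation and using the periodicity of $W$ and $H$, we get
\[
\sqrt k\,\|W\|_{L^2(W^{1,q}(B_L))}\le c\sqrt k\,\|H\|_{L^2(W^{1,q})}+c_L\|W(0)\|_2 .
\]
Divide by $\sqrt k$, let $k\to\infty$, and then let $L\to\infty$.
\end{proof}

\section{On a Linear Problem with Time-Periodic Drift}

Given a continuous $T$-periodic vector $b(t)$, a tensor $F\in Y_q$ and
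$v_*\in\cV$, consider the problem
\begin{equation}\label{L}
\begin{gathered}
\partial_tv=\Div S,\qquad S:=\mathbb T(v,p)+b\otimes v-F,\qquad\Div v=0
 \quad\text{in }\Omega\times\R,\\
v=v_*+\gamma\quad\text{on }\dO\times\R,\qquad M\dot\gamma+\int_\dO n\cdot S=0 .
\end{gathered}
\end{equation}
Problem \eqref{NS} is the case $b=\gamma$, $F=v\otimes v$. By \eqref{korn}, the
two equations of motion in \eqref{L} imply
\begin{equation}\label{W}
(\partial_tv,\varphi)+M\dot\gamma\cdot\xi_\varphi+\nu(\nabla v,\nabla\varphi)
=(F-b\otimes v,\nabla\varphi)\qquad\text{for all $\varphi\in\cC$ and a.a. $t$}.
\end{equation}
Conversely, let \eqref{W} hold with $\partial_tv\in L^2(L^2)$ and
$\nabla v\in L^2(W^{1,2})$. Test functions with $\xi_\varphi=0$ show that
$\nu\Delta v+b\cdot\nabla v-\Div F-\partial_tv$ is a gradient $\nabla p$, and we
normalize $p$ so that $\|p\|_6\le c\|\nabla p\|_2$
\cite[Lemma III.1.1 and Theorem II.6.1]{Gb}. The other test functions then give
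the equation for $\gamma$. We therefore omit $p$ when speaking of solutions.

If $(v,\gamma)\in X$ satisfies \eqref{W} and $v=\gamma$ on $\dO$, then (A) allows
us to take $\varphi=v(t)$. Since
$(b\otimes v,\nabla v)=\frac12\int_{\R^3}b\cdot\nabla|v|^2=0$, integration over a
period yields
\begin{equation}\label{E}
\nu\|\nabla v\|_{L^2(L^2)}^2=\int_0^T(F,\nabla v).
\end{equation}

\begin{lemma}\label{lin}
Suppose $|b|\le1$, and set $\Phi(t):=\int_\dO v_*\cdot n$ and
$\Lambda:=\|v_*\|_{\cV}+\|F\|_{Y_q}$. Then \eqref{L} has exactly one solution
$(v,\gamma)\in X$. With $c$ independent of $b$, it satisfies
\begin{equation}\label{est}
\|(v,\gamma)\|_X+\|\nabla v\|_{L^2(W^{1,q})}
+\|\partial_t(v-\Phi\sigma)\|_{L^2(L^q)}\le c\,\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{E}.

\emph{Step 1: energy estimates.} Let $V\in W^{1,2}(W^{2,2})$ be the extension of
$v_*$ given by (B). We look for $v=V+z$ and $\gamma=\xi_z$, with $z(t)\in\cH$. Put
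\[
\langle z,\psi\rangle:=(z,\psi)+M\xi_z\cdot\xi_\psi,\qquad
K:=F-b\otimes V-\nu\nabla V,
\]
so that $\|K\|_{L^2(W^{1,2})}\le c\Lambda$. Then \eqref{W} amounts to
\begin{equation}\label{gal}
\int_0^T\big[\langle\partial_tz,\psi\rangle+\nu(\nabla z,\nabla\psi)
-(b\cdot\nabla z,\psi)\big]=\int_0^T\big[(K,\nabla\psi)-(\partial_tV,\psi)\big]
\end{equation}
for all $T$-periodic trigonometric polynomials $\psi$ with coefficients in $\cC$.

Choose a sequence $\{\varphi_j\}$ dense in $\cC$ for the norm of $W^{1,2}(\R^3)$.
Let $E_\ell$ be the space of such polynomials of degree at most $\ell$, with
coefficients in the span of $\varphi_1,\dots,\varphi_\ell$. For
$\psi=z\in E_\ell$, the left side of \eqref{gal} equals
$\nu\|\nabla z\|^2_{L^2(L^2)}$. As $E_\ell$ is finite-dimensional, there is
therefore a unique $z\in E_\ell$ satisfying \eqref{gal} for all $\psi\in E_\ell$.
Set $\mathsf x:=\|\nabla z\|_{L^2(L^2)}$ and
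$\mathsf y:=(\int_0^T\langle\partial_tz,\partial_tz\rangle)^{1/2}$. Notice that
\[
\int_0^T(\partial_tV,z)=-\int_0^T(V,\partial_tz),\qquad
|(K,\nabla\psi)|=\Big|\xi_\psi\cdot\int_\dO n\cdot K-(\Div K,\psi)\Big|
\le c\|K\|_{1,2}\langle\psi,\psi\rangle^{\frac12}.
\]
Hence the choices $\psi=z$ and $\psi=\partial_tz\in E_\ell$ give, respectively,
\[
\nu\mathsf x^2\le c\Lambda(\mathsf x+\mathsf y),\qquad
\mathsf y^2\le c(\mathsf x+\Lambda)\,\mathsf y ,
\]
and so $\mathsf x+\mathsf y\le c\Lambda$. A weak limit as $\ell\to\infty$ solves
\eqref{gal} and obeys the same bound. We apply (C) at almost every $t$, with
$f=b\cdot\nabla z-\Div K-\partial_tv$, and obtain a solution of \eqref{L} such that
\begin{equation}\label{L2}
\|\partial_tv\|_{L^2(L^2)}+\|\nabla v\|_{L^2(W^{1,2})}+\|v\|_{L^2(L^6)}
+\|\gamma\|_{W^{1,2}}+\|\nabla p\|_{L^2(L^2)}+\|p\|_{L^2(L^6)}\le c\Lambda .
\end{equation}

\emph{Step 2: a cut-off that preserves momentum.} Fix a smooth $\eta$ equal to $0$
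near $\ov{\Omega_0}$ and to $1$ outside $B_R$. Fix also $\rho\in C_0^\infty(B_R)$
with $\int\rho=1$. On $\R^3$ define
\[
Z:=\eta v+\rho\,m,\qquad m(t):=M\gamma+\int_\Omega(1-\eta)v .
\]
By the two equations of motion,
\[
\dot m=M\dot\gamma+\int_\dO n\cdot S+\int_\Omega\nabla\eta\cdot S
=\int_\Omega\nabla\eta\cdot S .
\]
Therefore $\partial_tZ=\Div(\eta S)+f$, where $f:=\rho\dot m-\nabla\eta\cdot S$
vanishes outside $B_R$ and \emph{has zero integral for almost every $t$}. With
$\theta:=\Div Z$, this equation reads
\begin{equation}\label{Z}
\partial_tZ-b\cdot\nabla Z-\nu\Delta Z=\Div H+\nabla(\nu\theta-\eta p),
\end{equation}
where
\[
H:=\big[\eta\,(2\nu\mathbb D(v)+b\otimes v)-2\nu\mathbb D(Z)-b\otimes Z\big]
-\eta F+\cN f .
\]
The bracket vanishes outside $B_R$. So \eqref{L2}, \eqref{N} and $\int f=0$ give
$\|H\|_{Y_q}\le c\Lambda$.

\emph{Step 3: summability.} The function
$\theta=\nabla\eta\cdot v+\nabla\rho\cdot m$ vanishes outside $B_R$, and its norm
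in $W^{1,2}(L^2)\cap L^2(W^{1,2})$ is at most $c\Lambda$. Moreover,
$\int\theta=\int_\Omega\Div((\eta-1)v)=-\Phi$. Applying \eqref{N} to $\theta$,
$\nabla\theta$ and $\partial_t\theta$, we find
\begin{equation}\label{theta}
\|\cN\theta\|_{W^{1,2}(L^2)}+\|\nabla\cN\theta\|_{Y_q}
+\|\partial_t(\cN\theta-\Phi\sigma)\|_{L^2(L^q)}\le c\Lambda .
\end{equation}
The field $U:=Z-\cN\theta$ is solenoidal and differs from $Z$ by a gradient.
Applying $\mathbb P$ to \eqref{Z}, whose terms all lie in $L^2(L^2)$, we see that
$U$ satisfies \eqref{U}. Lemma \ref{heat}, and then \eqref{U} itself, give
\[
\|\nabla U\|_{L^2(W^{1,q})}+\|\partial_tU\|_{L^2(L^q)}\le c\Lambda .
\]
Since $U(t)\in L^6$ and $q\le\frac65$, Sobolev's inequality yields
$\|U\|_2\le c\|\nabla U\|_{6/5}\le c(\|\nabla U\|_q+\|\nabla U\|_2)$. Thus also
$\|U\|_{L^2(L^2)}\le c\Lambda$. Outside $B_R$ we have $v=U+\cN\theta$, so the
bounds required in \eqref{est} hold there. In $\Omega\cap B_R$ they follow from
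\eqref{L2}.
\end{proof}

\section{On the Unique Solvability of the Nonlinear Problem}

Let $V_*\in\cV$, and let $(V_0,\chi_0)\in X$ be the solution of the linearized
problem, that is, of \eqref{L} with $b=0$, $F=0$ and boundary datum $V_*$. If
$\ov{V_*}=0$, the average of $(V_0,\chi_0)$ solves the same problem with zero
data, and so it vanishes.

\begin{theorem}\label{exist}
Let $V_*\in\cV$. There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$,
problem \eqref{NS} with $v_*=\delta V_*$ has exactly one solution $(v,\gamma)$ in
$X$, and $\|(v,\gamma)\|_X\le c\delta$. If $\ov{V_*}=0$, then $u:=\ov v$ and
$w:=v-\ov v-\delta V_0$ satisfy, for every $r\in(1,2]$,
\begin{equation}\label{rem}
\|u\|_{2,2}+\|\nabla u\|_r+\|w\|_{W^{1,2}(L^r)\cap L^2(W^{2,r})}
+\|\gamma-\delta\chi_0\|_{W^{1,2}}\le c_r\,\delta^2 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $C$ be the constant in \eqref{est} for $q=\frac65$. Put
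$\kappa:=C\|V_*\|_\cV+1$ and
\[
\cK:=\{(a,\alpha)\in X:\ a=v_*+\alpha\text{ on }\dO,\ \
\|(a,\alpha)\|_X\le\kappa\delta\}.
\]
This set contains $\delta(V_0,\chi_0)$. By \eqref{sob},
$\|\nabla(a_1-a_2)\|_{L^2(L^2)}$ is a metric on $\cK$. It is complete, because
$\cK$ is weakly compact in $X$.

For small $\delta$, every $(a,\alpha)\in\cK$ has $|\alpha|\le1$. Let
$\Psi(a,\alpha)$ be the solution of \eqref{L} with $b=\alpha$ and $F=a\otimes a$.
By \eqref{est} and \eqref{emb},
$\|\Psi(a,\alpha)\|_X\le C\delta\|V_*\|_\cV+c\delta^2$. So $\Psi$ maps $\cK$ into
itself if $\delta$ is small.

Next let $(v_j,\gamma_j)=\Psi(a_j,\alpha_j)$ for $j=1,2$, and denote differences
by a prime: $v':=v_1-v_2$, and so on. Then $v'=\gamma'$ on $\dO$, and
$(v',\gamma')$ satisfies \eqref{W} with $b=\alpha_1$ and
$F=a_1\otimes a'+a'\otimes a_2-\alpha'\otimes v_2$. By \eqref{E},
\begin{equation}\label{diff}
\nu\|\nabla v'\|_{L^2(L^2)}^2
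=\int_0^T(a_1\otimes a'+a'\otimes a_2-\alpha'\otimes v_2,\nabla v').
\end{equation}
By \eqref{emb} and \eqref{sob},
\[
\|F\|_2\le(\|a_1\|_3+\|a_2\|_3)\|a'\|_6+|\alpha'|\,\|v_2\|_2
\le c\delta\|\nabla a'\|_2 .
\]
Thus $\Psi$ is a contraction for small $\delta$, and its fixed point solves
\eqref{NS}.

\emph{Uniqueness.} Let $(v_2,\gamma_2)$ be this solution, and let $(v_1,\gamma_1)$
be any solution in $X$. Then \eqref{diff} holds with
$(a_j,\alpha_j)=(v_j,\gamma_j)$. The last two terms are estimated as before. The
first one is
\[
(v_1\otimes v',\nabla v')=\tfrac12|\gamma'|^2\int_\dO v_*\cdot n
\le c\delta\|\nabla v'\|_2^2 .
\]
Hence $(v',\gamma')=0$ for $\delta\le\delta_0$, with $\delta_0$ independent of
$v_1$.

\emph{Proof of \eqref{rem}.} Fix $q\le\min\{r,\frac65\}$ and put
$V_1:=V_0-\sigma\int_\dO V_*\cdot n$. This field has zero average, and
$\partial_tV_1\in L^2(L^q)$ by \eqref{est}. By Poincar\'e's inequality in time,
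$V_1\in L^2(L^q)$. As $\nabla\sigma\in L^q(\Omega)$, it follows that $V_1\in Y_q$.
For $\varphi\in\cC$ we have
\[
(\gamma\otimes\sigma,\nabla\varphi)=(\sigma,\gamma\cdot\nabla\varphi)=0,
\]
because $\sigma$ is a gradient and $\gamma\cdot\nabla\varphi$ is solenoidal with
compact support in $\Omega$. Therefore
$(z,\zeta):=(v-\delta V_0,\gamma-\delta\chi_0)$, which has $z=\zeta$ on $\dO$,
satisfies \eqref{W} with
\[
b=\gamma,\qquad F=v\otimes v-\delta\,\gamma\otimes V_1,\qquad
\|F\|_{Y_q}\le c\delta^2 .
\]
Lemma \ref{lin}, with zero boundary datum, gives
\begin{equation}\label{z}
\|(z,\zeta)\|_X+\|\nabla z\|_{L^2(W^{1,q})}+\|\partial_tz\|_{L^2(L^q)}\le c\delta^2 .
\end{equation}
Since $u=\ov z$ and $w=z-\ov z$, estimate \eqref{rem} follows by Poincar\'e's
inequality in time and interpolation between $q$ and $2$.
\end{proof}

\begin{remark}
This contains \cite[Theorem 6.1]{G}. The data considered there belong to $\cV$ and
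have zero average. The solution is sought with $u\in\cH$ and with finite norms
\[
\|u\|_6+\|\nabla u\|_r+\|\nabla^2u\|_2
+\sum_{s\in\{r,2\}}\|w\|_{W^{1,s}(L^s)\cap L^s(W^{2,s})}
+\|\gamma-\xi-\delta\chi_0\|_{W^{1,2}},
\]
for $r=q$ and $r=\frac{3q}{3-q}$. Both exponents lie in $(1,2]$, so \eqref{rem}
bounds these norms by $c\delta^2$. Conversely, any solution in that class has
$\nabla u\in L^{6/5}$, hence $u\in L^2$. It therefore belongs to $X$ and coincides
with ours.
\end{remark}

\section{Thrust and Velocity of Self-Propulsion when $\ov{v_*}=0$}

For $i=1,2,3$, let $(h^{(i)},p^{(i)})\in\cH\times L^2(\Omega)$ be the solution of
$\nu\Delta h^{(i)}=\nabla p^{(i)}$ in $\Omega$ with $h^{(i)}=e_i$ on $\dO$
\cite[Sections V.2 and V.3]{Gb}. Set
\[
g_i:=n\cdot\mathbb T(h^{(i)},p^{(i)})|_\dO,\qquad
\mathbb A_{ki}:=\int_\dO e_k\cdot g_i .
\]
For solenoidal $a\in L^6(\Omega)$ with $\nabla a\in L^2(\Omega)$, identity
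\eqref{korn} and Green's formula give
\begin{equation}\label{green}
\nu(\nabla a,\nabla h^{(i)})=(\nabla a,\mathbb T(h^{(i)},p^{(i)}))
=\int_\dO a\cdot g_i .
\end{equation}
There is no contribution from infinity, since the stress is in $L^2$, $a$ is in
$L^6$, and the gradients of the usual cut-off functions are bounded in $L^3$.
Taking $a=h^{(k)}$ shows that $\mathbb A$ is the Gram matrix of three independent
fields. So $\mathbb A$ is symmetric and positive definite.

\begin{theorem}\label{speed}
Let $V_*\in\cV$ with $\ov{V_*}=0$, and let $G$ be defined by \eqref{old}. Then the
mean velocity $\xi=\ov\gamma$ of the solution in Theorem \ref{exist} satisfies
\[
|\xi-\delta^2\mathbb A^{-1}G|\le c\,\delta^3 .
\]
In particular, if $G\ne0$, the body self-propels for all sufficiently small
$\delta>0$.
\end{theorem}

\begin{proof}
Averaging \eqref{W} over a period, with $b=\gamma$ and $F=v\otimes v$, we get
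\begin{equation}\label{avg}
\nu(\nabla\ov v,\nabla\varphi)=\big(\ov{(v-\gamma)\otimes v},\nabla\varphi\big),
\qquad\varphi\in\cC .
\end{equation}
For any two members of $X$, \eqref{emb} gives, at all times,
\begin{equation}\label{bil}
\|(a_1-\alpha_1)\otimes a_2\|_2\le\|a_1\|_4\|a_2\|_4+|\alpha_1|\,\|a_2\|_2
\le c\|(a_1,\alpha_1)\|_X\|(a_2,\alpha_2)\|_X .
\end{equation}
So the tensor in \eqref{avg} is in $L^2(\Omega)$, and by (A) we may take
$\varphi=h^{(i)}$. Since $\ov v=\ov{v_*}+\xi$ on $\dO$, \eqref{green} yields
\begin{equation}\label{exact}
(\mathbb A\xi)_i+\int_\dO\ov{v_*}\cdot g_i
=\int_\Omega\ov{(v-\gamma)\cdot\nabla h^{(i)}\cdot v}.
\end{equation}
The surface integral vanishes by assumption. Finally,
\[
(v-\gamma)\otimes v-\delta^2(V_0-\chi_0)\otimes V_0
=(z-\zeta)\otimes v+\delta(V_0-\chi_0)\otimes z ,
\]
and by \eqref{bil} and \eqref{z} the right side is $O(\delta^3)$ in $L^2(\Omega)$,
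uniformly in time. Hence $\mathbb A\xi=\delta^2G+O(\delta^3)$.
\end{proof}

\section{Some Comments on the Case $\ov{v_*}\neq0$}

The derivation of \eqref{exact} did not use $\ov{V_*}=0$. Thus, for every
$V_*\in\cV$,
\begin{equation}\label{first}
\xi=-\delta\,\mathbb A^{-1}\mathcal G+O(\delta^2),\qquad
\mathcal G_i:=\int_\dO\ov{V_*}\cdot g_i .
\end{equation}
In \cite[Theorem 3.1]{G} the first-order formula is stated, with remainder
$o(\delta)$, for weak solutions corresponding to less regular data. That version
also follows from \eqref{green}. Consider any family of weak solutions obeying the
energy bound
$\|\gamma\|_{L^2}+\|v\|_{L^2(L^6)}+\|\nabla v\|_{L^2(L^2)}\le c\delta$. They
satisfy \eqref{avg} by definition. Hence, for each $\varphi\in\cC$,
\[
|(\mathbb A\xi)_i+\delta\mathcal G_i|=\nu|(\nabla\ov v,\nabla h^{(i)})|
\le c\,\delta\,\|\nabla(h^{(i)}-\varphi)\|_2+c_\varphi\delta^2 .
\]
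By (A), the left side is $o(\delta)$.

\begin{remark}
The first-order formula is printed in \cite{G} with the opposite sign. The sign in
\eqref{first} can be checked on a constant $V_*$, for which $v=0$,
$\gamma=-\delta V_*$ and $\mathcal G=\mathbb AV_*$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{G99} Galdi, G.P., On the steady self-propelled motion of a body in a
viscous incompressible fluid, \emph{Arch. Ration. Mech. Anal.} \textbf{148}
(1999), 53--88
\bibitem{Gb} Galdi, G.P., \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations. Steady-State Problems}, second edition, Springer, New
York (2011)
\bibitem{G20} Galdi, G.P., Existence, uniqueness and asymptotic behavior of
regular time-periodic viscous flow around a moving body, arXiv:2003.06913 (2020)
\bibitem{G} Galdi, G.P., On the self-propulsion of a rigid body in a viscous
liquid by time-periodic boundary data, arXiv:2009.10600 (2020)
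\bibitem{GMR} Galdi, G.P., Muha, B., and Rado\v sevi\'c, A., On self-propulsion by
oscillations in a viscous liquid, arXiv:2502.10009 (2025)
\bibitem{HST} Hishida, T., Silvestre, A.L., and Takahashi, T., Optimal boundary
control for steady motions of a self-propelled body in a Navier--Stokes liquid,
arXiv:2003.03991 (2020)
\bibitem{K} Kato, T., The Cauchy problem for quasi-linear symmetric hyperbolic
systems, \emph{Arch. Ration. Mech. Anal.} \textbf{58} (1975), 181--205
\bibitem{KS} Kozono, H., and Sohr, H., On stationary Navier--Stokes equations in
unbounded domains, \emph{Ricerche Mat.} \textbf{42} (1993), 69--86
\bibitem{LR} Lemari\'e-Rieusset, P.G., \emph{Recent Developments in the
Navier--Stokes Problem}, Chapman \& Hall/CRC, Boca Raton (2002)
\bibitem{NRS} Ne\v casov\'a, \v S., Roy, A., and Silvestre, A.L., Steady motion of
a self-propelled body in a viscous fluid: Dirichlet boundary conditions with
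nonzero flux, arXiv:2607.22492 (2026)
\bibitem{SS} Stone, H.A., and Samuel, A.D.T., Propulsion of microorganisms by
surface distortions, \emph{Phys. Rev. Lett.} \textbf{77} (1996), 4102--4104
\end{thebibliography}
\end{document}
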